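# Critical points of random holomorphic sections: positivity for every Morse index, and the limits of asymptotic minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Calabi functional enters the expected number of index-$q$ critical points of a random section of $L^N$ with a universal coefficient $\beta_{2q}(m)$. Baugher proved that $\sum_q\beta_{2q}(m)>0$ and left open the positivity of the individual terms. We prove it in all dimensions, and we evaluate the sum in closed form. We then study minimization at a fixed level $N$. For all pairs $(m,N)$ with $N\ge2$ except one, we decide whether the Fubini–Study metric on $\mathbb{CP}^m$ is a local minimizer. In dimension $m\ge2$, we show that $N$-dependent metrics beat every fixed metric at leading order.

## 1. Introduction

Let $L$ be an ample line bundle over a compact connected complex manifold $M$ of dimension $m$. Let $h$ be a positively curved metric on $L$, with Kähler form $\omega_h=\frac i2\Theta_h$. The $L^2$ product defined by $h^N$ and $\omega_h^m/m!$ gives a Gaussian measure on $H^0(M,L^N)$.

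For $m\le q\le 2m$, let $\mathcal N_{N,q,h}$ be the expected number of critical points of $\log|s|^2_{h^N}$ of Morse index $q$. Put $\mathcal N_{N,h}=\sum_q\mathcal N_{N,q,h}$. Throughout, $k=q-m$ and $(x)_j=x(x+1)\cdots(x+j-1)$.

### Known results

Douglas, Shiffman and Zelditch [DSZ2] proved that
$$\mathcal N_{N,q,h}=b_{0q}\mathrm{Vol}(M)N^m+A_qN^{m-1}+\big(B_q+\beta_{2q}(m)\,\mathrm{Cal}(h)\big)N^{m-2}+O(N^{m-3}).\tag{1}$$
Here $A_q,B_q$ are topological, and $\mathrm{Cal}(h)=\int\rho_h^2\,d\mathrm{Vol}_h$ is the Calabi functional.

To state their formulas for the constants, let $H\in\mathrm{Sym}(m,\mathbb C)$ have density proportional to $e^{-\operatorname{tr}HH^*}$. Let $t$ be an independent exponential variable of mean 1, and put $\alpha=|H_{11}|^2$. For $a>0$ define
$$\langle F\rangle_{k,a}=\mathbb E\Big[F\,|\det(aHH^*-tI)|\;\mathbf 1\{aHH^*-tI\text{ has exactly $k$ negative eigenvalues}\}\Big].$$
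Then [DSZ2, §1]
$$b_{0q}=\pi^{-m}\langle1\rangle_{k,2},\qquad \beta_{2q}(m)=\frac1{4\pi^m}\big\langle 1-2\alpha+\tfrac12\alpha^2\big\rangle_{k,2}.\tag{2}$$

They conjectured that every $\beta_{2q}(m)$ is positive. The best results I know are these.

- Positivity was checked by computer for $m\le5$ [DSZ2].
- Baugher [B2] proved that $\beta_2(m):=\sum_q\beta_{2q}(m)>0$ for all $m$, and computed the term $q=m$. He left the other indices open.
- For $n(m):=\frac{\pi^m}{m!}\sum_qb_{0q}$, Baugher [B1] gave the lower bound $2(m+1)/(m+2)$ and the upper bound $(2m+3)/3$.
- Garcia [G] expressed the Fubini–Study counts through Wishart eigenvalues and found their exponential growth rates in $m$.

### New results

Let $0<Y_0<\dots<Y_m$ have joint density proportional to $\prod_{i<j}(y_j-y_i)\,e^{-\sum y_i}$.

**Theorem A.** For all $m\ge1$ and $m\le q\le2m$,
$$\beta_{2q}(m)=\frac{\langle t\rangle_{k,2}}{\pi^m(m+1)_3}=\frac{4\,m!}{\pi^m(m+1)_3}\,\mathbb E\big[Y_ke^{-Y_k}\big]>0.\tag{3}$$
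Moreover, the strong Morse inequalities hold strictly for these coefficients:
$$\sum_{j=m}^q(-1)^{q-j}\beta_{2j}(m)>0\qquad(m\le q<2m).\tag{4}$$

Call two metrics *equivalent* if they differ by a holomorphic automorphism of the pair $(M,L)$. This includes constant multiples, and equivalent metrics have the same counts. The following corollary is the extremal metric conjecture of [DSZ2, §1], read modulo this unavoidable equivalence.

**Corollary.** Fix $q$. A metric $h$ minimizes $\mathrm{Cal}$ if and only if, for every positively curved $h_1$ not equivalent to $h$, we have $\mathcal N_{N,q,h}<\mathcal N_{N,q,h_1}$ for all $N\ge N_0(h_1)$. The same holds for $\mathcal N_{N,h}$.

**Theorem B.** For $m\ge1$, with $[z^m]$ denoting the Taylor coefficient,
$$\beta_2(m)=\frac{m!}{2\pi^m(m+1)_3}\,[z^m]\frac{3+6z-z^2}{(1-z)^{3/2}(9-z)^{1/2}},\qquad n(m)=[z^m]\frac{\sqrt{(9-z)/(1-z)}-1}{2(1-z)}.$$
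In particular, $\beta_2(m)\sim\sqrt{8/\pi}\;m!\,\pi^{-m}m^{-5/2}$ and $n(m)\sim\sqrt{8m/\pi}$. If $m\to\infty$ and $(q-m)/\sqrt m\to x\in[0,\infty)$, then
$$\frac{\pi^mm^3}{m!}\,\beta_{2q}(m)\longrightarrow\frac{\pi^2x^2}{2}\,e^{-\pi^2x^2/8}.$$

The asymptotic problem was introduced in [DSZ2] as a substitute for minimization at a fixed level $N$. The next two theorems concern that original problem.

**Theorem C.** Let $(M,L)=(\mathbb{CP}^m,\mathcal O(1))$, let $N\ge2$ with $(m,N)\ne(2,32)$, and fix any $q$. The Fubini–Study metric is a $C^2$-local minimizer of $h\mapsto\mathcal N_{N,q,h}$ if and only if one of the following holds:

- $m=1$;
- $m=2$ and $N\le36$;
- $m\ge3$ and $N\le 4(m+2)/(m-1)$.

In these cases the minimum is strict modulo equivalence. In all other cases the second variation has a negative direction. The same statements hold for $\mathcal N_{N,h}$.

For $(m,N)=(2,32)$ the second variation is nonnegative but has extra kernel. I do not decide that case.

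**Theorem D.** For each $m\ge2$ there are $c_m,\epsilon_m>0$ with the following property. For every $(M,L,h)$ of dimension $m$ and every $0<\epsilon\le\epsilon_m$, there are metrics $h_N$ with $(1-\epsilon)\omega_h\le\omega_{h_N}\le(1+\epsilon)\omega_h$ for large $N$, such that
$$\lim_{N\to\infty}\frac{\mathcal N_{N,q,h_N}}{\mathcal N_{N,q,h}}\le1-c_m\epsilon^2\qquad\text{for every }q.$$

Thus for $m\ge2$ the threshold $N_0(h_1)$ in the Corollary can never be chosen independently of $h_1$.

**Credit for ideas.** Treating the critical value as an extra eigenvalue is the device of [ABC] and, in this setting, of [G]. Integration by parts in Selberg-type integrals goes back to Aomoto and is used in [B2]. Appendix 2 of [DSZ2] records an identity conjectured by Baugher that would imply positivity. As I recall it, that identity is a Fourier-transformed form of the first equality in (3), so he should be credited with predicting it. Nothing from that appendix is used here.

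## 2. Positivity for each index

Fix $k$ and $a>0$, and drop them from the notation. Theorem A needs only $a=2$, and Theorem C needs $a=2-2/N$. Put
$$\sigma=(HH^*)_{11},\qquad\theta=\frac2a-1,\qquad\tau=(m+2)t-t^2,$$
$$J=\langle t\rangle+\frac\theta m\langle\tau\rangle,\qquad K=\frac{(1+\theta)\langle\tau\rangle}{m(m+1)}.$$

The eigenvalues $y_1<\dots<y_m$ of $HH^*$ have density proportional to $\prod_{i<j}(y_j-y_i)e^{-\sum y_i}$. This is the Jacobian formula for the Takagi factorization; see [G, §4]. Write $p_j=\sum_{i=1}^my_i^j$ and $y_0=t/a$. On functions of $y_0,\dots,y_m$, the bracket is a constant times integration against
$$\Omega=\prod_{0\le i<j\le m}|y_i-y_j|\;e^{-p_1-ay_0}$$
over the chamber $\mathcal C_k$ in which exactly $k$ of $y_1,\dots,y_m$ lie below $y_0$.

**Lemma 1.** We have
$$\begin{aligned}
\big\langle1-2\alpha+\tfrac12\alpha^2\big\rangle&=4J/(m+1)_3,\\
\big\langle-(m+3)+(m+5)\alpha+2\sigma-2\alpha\sigma\big\rangle&=-4J/(m+1)_2,\\
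\big\langle\tbinom{m+3}2-2(m+3)\sigma+2\sigma^2-\alpha\big\rangle&=2J/(m+1)-K,\\
\langle t(\alpha-1)\rangle/a&=K.
\end{aligned}$$

*Proof.* Write $F\equiv G$ when $\langle F\rangle=\langle G\rangle$. The bracket is invariant under $H\mapsto U^THU$ for unitary $U$. So we may replace $\alpha$ by $|\sum\sqrt{y_i}\,v_i^2|^2$ and $\sigma$ by $\sum y_i|v_i|^2$, and average over unit vectors $v\in\mathbb C^m$. The spherical mean of a homogeneous polynomial of degree $2j$ is its standard complex Gaussian mean divided by $(m)_j$. Hence
$$\sigma\equiv\frac{p_1}m,\quad\alpha\equiv\frac{2p_1}{(m)_2},\quad t\alpha\equiv\frac{2tp_1}{(m)_2},\quad\sigma^2\equiv\frac{p_1^2+p_2}{(m)_2},$$
$$\alpha\sigma\equiv\frac{2(p_1^2+2p_2)}{(m)_3},\quad\alpha^2\equiv\frac{8(p_1^2+2p_2)}{(m)_4}.$$

Let $D=(m+1)(m+2)/2$ and $\mathcal E=\sum_{i=0}^my_i\partial_i$. We use $\int_{\mathcal C_k}\operatorname{div}(\Omega V)=0$ for
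$$V=\mathcal E,\qquad t\mathcal E,\qquad p_1\mathcal E,\qquad\sum_{i=0}^my_i^2\partial_i.$$
There are no boundary terms, because $\Omega$ vanishes where $y_i=y_j$ and these fields are tangent to the faces $y_i=0$. The four identities obtained are
$$p_1\equiv D-t,\qquad tp_1\equiv(D+1)t-t^2,$$
$$p_1^2\equiv(D+1)p_1-tp_1,\qquad p_2\equiv(m+2)p_1+\tau/a.$$
They imply
$$\begin{aligned}
p_1^2+2p_2&\equiv\tfrac14(m+1)_4-(m^2+4m+6)t+\theta\tau,\\
2(p_1^2+p_2)&\equiv2D(D+m+3)-4(D+1)t+(\theta-1)\tau.
\end{aligned}$$

The first integrand of the lemma is therefore equivalent to
$$\Big(1-\frac{2(m+2)}m+\frac{m+4}m\Big)+\frac{4t}{(m)_2}-\frac{4(m^2+4m+6)t}{(m)_4}+\frac{4\theta\tau}{(m)_4}=\frac{4(mt+\theta\tau)}{(m)_4}.$$
The constant terms cancel in the other three integrands as well. They reduce respectively to
$$-\frac{4(mt+\theta\tau)}{(m)_3},\qquad\frac{2mt+(\theta-1)\tau}{(m)_2},\qquad\frac{(1+\theta)\tau}{(m)_2}.\qquad\square$$

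**Lemma 2.** For each $a>0$ there are $w_1,\dots,w_m>0$ such that $J_{k,a}=w_k+w_{k+1}$ for $0\le k\le m$, where $w_0=w_{m+1}=0$. In particular $J>0$.

*Proof.* Write $y=y_0$, and let primes denote $\partial_y$. Put
$$\chi=\prod_{i=1}^m(y_i-y),\qquad\varpi=\prod_{1\le i<j\le m}(y_j-y_i)\,e^{-p_1-ay}.$$
We have
$$\frac1{y_i-y_j}\Big(\frac{y_i}{y_i-y}-\frac{y_j}{y_j-y}\Big)=\frac{-y}{(y_i-y)(y_j-y)}.$$
Grouping the derivatives of the Vandermonde factor in pairs therefore gives
$$-\sum_{i=1}^m\partial_i\big(y_i\,\varpi\,\partial_i\chi\big)=\Big(\frac y2\chi''+(1-y)\chi'+m\chi\Big)\varpi.$$
Consequently the vector field
$$V=-y\varpi\Big(\sum_{i=1}^my_i(\partial_i\chi)\,\partial_i+y\big[\tfrac12\chi'+(\tfrac a2-1)\chi\big]\partial_y\Big)$$
satisfies
$$\operatorname{div}V=\big[my+(1-\tfrac a2)(2y-ay^2)\big]\chi\varpi=\tfrac12(mt+\theta\tau)\chi\varpi.$$

On $\mathcal C_k$ we have $\Omega=(-1)^k\chi\varpi$. So $J_{k,a}$ is the outward flux of $(-1)^kV$ from $\mathcal C_k$, times a positive constant independent of $k$. There is no flux through $y=0$, $y_1=0$, or $y_i=y_{i+1}$ with $i\ge1$.

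The remaining faces are $y=y_j$ with $j\in\{k,k+1\}\cap\{1,\dots,m\}$. There $\chi=0$ and $V=-y\varpi A\nabla\chi$, where $A=\operatorname{diag}(y/2,y_1,\dots,y_m)$. The outward unit normal is $-(-1)^k\nabla\chi/|\nabla\chi|$. The flux is thus
$$\int_{y=y_j}y\varpi\,\frac{A\nabla\chi\cdot\nabla\chi}{|\nabla\chi|}>0,$$
and it is the same for the two chambers adjacent to this face. $\square$

**Proof of Theorem A.** For $a=2$ we have $\theta=0$ and $J=\langle t\rangle$. So (2) and Lemma 1 give the first equality in (3), and Lemma 2 gives (4).

The mass of $\prod_{i<j}(y_j-y_i)e^{-\sum y_i}$ over ordered positive $n$-tuples is $Z_n=\prod_{j<n}2^{-j}j!$. This is a Selberg integral, and it is also derived in §3. Since $2^{m+1}Z_{m+1}/Z_m=2\,m!$, the formula for $\Omega$ gives
$$\langle F(t)\rangle_{k,2}=2\,m!\;\mathbb E\big[F(2Y_k)e^{-Y_k}\big].\tag{5}$$
Taking $F(t)=t$ finishes the proof. $\square$

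As a check, $Y_0$ is exponential with rate $m+1$. So for $q=m$, (3) gives $4\,m!/(\pi^m(m+2)^3(m+3))$, the value found in [B2].

**Proof of the Corollary.** By (1) and Theorem A, $\mathrm{Cal}(h)<\mathrm{Cal}(h_1)$ implies $\mathcal N_{N,q,h}<\mathcal N_{N,q,h_1}$ for large $N$. It remains to show that two minimizers $h,h_1$ of $\mathrm{Cal}$ are equivalent.

Both Kähler forms are extremal. By the uniqueness theorem of Berman and Berndtsson [BB], $\omega_{h_1}=\Sigma^*\omega_h$ for some $\Sigma\in\mathrm{Aut}_0(M)$. By Calabi's structure theorem [C], every holomorphic vector field is the sum of an $\omega_h$-parallel field and a field with a holomorphy potential. The former generate isometries. The latter form an ideal and lift to $L$. So $\Sigma$ can be chosen to lift to $L$, and then $h_1$ is a constant multiple of $\Sigma^*h$. $\square$

## 3. Proof of Theorem B

Put $\Lambda_m(s)=\mathbb E\sum_{k=0}^me^{-sY_k}$ for $s>0$. We first prove that
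$$\sum_{m\ge0}\Lambda_m(s)z^m=\frac{\sqrt{4+s^2+4sb/c}-s}{2c(c+sb)},\qquad b=1+z,\quad c=1-z.\tag{6}$$

**The one-point density.** Formulas of this kind are classical, and we derive the one we need. Let $e_j(y)=(-1)^jL_j(2y)e^{-y}$, with $L_j$ the Laguerre polynomial. Then
$$\sum_je_j(y)u^j=\frac1{1+u}\exp\Big(-y\,\frac{1-u}{1+u}\Big).$$
From this generating function, $\int_0^\infty e_j=1$, $\int_0^\infty e_ie_j=\frac12\delta_{ij}$, and
$$\varepsilon_j(y):=\int_0^\infty\operatorname{sgn}(x-y)e_j(x)\,dx=2e_j(y)+4\sum_{l<j}e_l(y)-1.$$
Hence $\int e_i\varepsilon_j=\operatorname{sgn}(j-i)$.

Let $n=m+1$. De Bruijn's formula [dB] says that the integral of $\det(f_j(y_i))_{0\le i,j<n}$ over ordered tuples is the Pfaffian of the matrix $\iint\operatorname{sgn}(x-y)f_i(y)f_j(x)\,dx\,dy$. For odd $n$, this matrix is bordered by the column $\int f_i$.

For $f_j=e_j$ the matrix is $A=(\operatorname{sgn}(j-i))$, of even size. It has Pfaffian 1 and inverse $((-1)^{i+j}\operatorname{sgn}(j-i))$. So $\det(e_j(y_i))$ is the joint density of the $Y_i$, which also gives the value of $Z_n$.

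Now take $f_j=(1+\delta F)e_j$ for a test function $F$, and differentiate at $\delta=0$. The one-point density is $\sum_{i<n}e_id_i$, where $d=-A^{-1}\varepsilon$. For odd $n$, the last entry of $\varepsilon$ is to be replaced by 1. With $S=\sum_{j<n}e_j$, direct substitution shows that the solution of $Ad=-\varepsilon$ is
$$d_i=2e_i+(-1)^{n+i}(2S-1)\quad(i<n),$$
with $d_n=1-2S$ in the odd case. The one-point density is therefore
$$2\sum_{i\le m}e_i^2+\Big(1-2\sum_{j\le m}e_j\Big)\sum_{i\le m}(-1)^{m-i}e_i.\tag{7}$$

**Summing over $m$.** We have
$$\sum_{i,j}u^iv^j\int e^{-sy}e_ie_j\,dy=\frac1{\mathcal D},\qquad\mathcal D=2(1-uv)+s(1+u)(1+v).$$
To extract diagonal coefficients, put $u,v=\sqrt z\,e^{\pm i\vartheta}$ and average over $\vartheta$. With $x=u+v$ we have $\mathcal D=2c+s(b+x)$. The symmetrization of $1/((1+u)(1-v))$ in $u,v$ is $c/(b^2-x^2)$. So (7) gives
$$\sum_m\Lambda_m(s)z^m=\frac2c\operatorname{Av}\frac1{\mathcal D}-2c\operatorname{Av}\frac1{(b^2-x^2)\mathcal D}+\frac1{b(c+sb)}.$$
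Here $\operatorname{Av}(b\pm x)^{-1}=1/c$ and $\operatorname{Av}\mathcal D^{-1}=1/R$, where $R=c\sqrt{4+s^2+4sb/c}$. Partial fractions give
$$\operatorname{Av}\frac1{(b^2-x^2)\mathcal D}=\frac1{4b}\Big[\frac1c\Big(\frac1c-\frac sR\Big)+\frac1{c+sb}\Big(\frac1c+\frac sR\Big)\Big].$$
Substitution yields (6).

**Consequences.** By (2), (3) and (5),
$$n(m)=2\Lambda_m(1),\qquad\beta_2(m)=-\frac{4\,m!\,\Lambda_m'(1)}{\pi^m(m+1)_3}.$$
At $s=1$, minus the $s$-derivative of (6) equals
$$\frac18+\frac{3+6z-z^2}{8(1-z)^{3/2}(9-z)^{1/2}}.$$
This proves both closed formulas. They reproduce the values $n(m)=\frac53,\frac{59}{27},\frac{637}{243}$ for $m=1,2,3$ and $\beta_2(1)=\frac2{27\pi}$ from [DSZ2].

For each of these generating functions, the only singularity in $|z|\le1$ is $z=1$, and $[z^m](1-z)^{-3/2}\sim2\sqrt{m/\pi}$. Darboux's method gives the stated asymptotics of $\beta_2(m)$ and $n(m)$. It also gives $\Lambda_m(s)\sim\sqrt{2m/(\pi s)}$ for each $s>0$.

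The numbers $\sqrt{Y_k}$ are the singular values of a Gaussian complex symmetric matrix of size $m+1$, and the vector of singular values is a 1-Lipschitz function of the matrix. The Gaussian Poincaré inequality gives
$$\operatorname{Var}\sum_ke^{-sY_k}\le Cs^2\,\mathbb E\sum_kY_ke^{-2sY_k}=O(\sqrt m).$$
So the Laplace transform of $m^{-1/2}\sum_k\delta_{Y_k}$ converges in probability to $\sqrt{2/(\pi s)}$. By the continuity theorem, $m^{-1/2}\#\{k:Y_k\le y\}\to\sqrt{8y}/\pi$ in probability. Thus $k/\sqrt m\to x$ implies $Y_k\to\pi^2x^2/8$ in probability. Since $ye^{-y}$ is bounded and continuous, (3) gives the last assertion. $\square$

## 4. The second variation

### 4.1 The Kac–Rice density

Let $s=fe$ be a centred complex Gaussian holomorphic section of a positive line bundle, with nondegenerate 2-jets. Here $e$ is a local frame with $|e|^2=e^{-\Phi}$. Put
$$\Psi=\log\mathbb E|f|^2,\qquad u=\Psi-\Phi,\qquad g_{i\bar j}=\Psi_{i\bar j}.$$
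The function $u$ and the Kähler metric $g$ are globally defined. Let $dV_g$ be $\det(g_{i\bar j})$ times Lebesgue measure.

We write tensors in $g$-unitary frames, and regard the curvature of $g$ as a Hermitian operator $\mathcal R$ on symmetric matrices. For a fixed $a>0$, define $\Gamma,P,W,v$ by
$$a(\mathrm{Id}+\Gamma)=2\,\mathrm{Id}-\mathcal R,\quad P=-(u_{i\bar j}),\quad W=(\nabla_i\nabla_ju-u_iu_j),\quad v=\frac1{1+|\partial u|^2}.$$

For symmetric $T$ and $x\ne0$, consider the real quadratic form $\operatorname{Re}(\zeta^TT\zeta/x)-\zeta^T(I+P)\bar\zeta$ on $\mathbb C^m$. If it has index $m+k$, let $D_k(T,x,P)$ be the absolute real Jacobian of $\zeta\mapsto T\zeta-x(I+P)\bar\zeta$. Otherwise put $D_k=0$. Define
$$\mathcal W(\Gamma,P,W,v)=v\,\mathbb E\,D_k(S+xW,x,P),$$
where $S\in\mathrm{Sym}(m,\mathbb C)$ and $x\in\mathbb C$ are independent centred complex Gaussians with covariances $a(\mathrm{Id}+\Gamma)$ and $v$.

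**Lemma 3.** The expected distribution of critical points of index $m+k$ is $\pi^{-m}\mathcal W\,dV_g$. The function $\mathcal W$ is $U(m)$-invariant, and is smooth where $\mathrm{Id}+\Gamma$, $I+P$ and $v$ are positive. At $(0,0,0,1)$ it equals $\langle1\rangle$, and $\partial_v\mathcal W=\langle t\rangle$ there.

Let $E=\operatorname{diag}(1,0,\dots,0)$, and let $\Pi$ be the orthogonal projection of $\mathrm{Sym}(m,\mathbb C)$ onto $\mathbb CE$. The quadratic Taylor term of $\mathcal W(\gamma\Pi,pE,wE,1)$ is
$$J\Big[\frac{4\gamma^2}{(m+1)_3}-\frac{4p\gamma}{(m+1)_2}+\frac{2p^2}{m+1}\Big]+K(|w|^2-p^2).\tag{8}$$

*Proof.* At a given point, choose coordinates and a frame in which
$$\Psi=|z|^2-\tfrac14\sum R_{i\bar rj\bar l}\,z_iz_j\bar z_r\bar z_l+O(|z|^5).$$
Then $x=f(0)$, $(f_i(0))$ and $S=(f_{ij}(0))$ are independent, with covariances $1$, $I$ and $2\,\mathrm{Id}-\mathcal R$.

The covariant derivative is $F_i=f_i-\Phi_if$, so $F_i(0)=f_i(0)+u_ix$. The density of $F(0)$ at zero is $\pi^{-m}v$. Given $F(0)=0$, the variable $x$ has variance $v$, and
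$$\partial F=S+xW,\qquad\bar\partial F=-x(I+P).$$
Since $\partial\log|s|^2=F/f$, the Kac–Rice formula [DSZ1] gives the first claim.

By the Takagi factorization, $D_k(T,x,0)$ equals $|\det(TT^*-|x|^2I)|$ when this matrix has exactly $k$ negative eigenvalues, and vanishes otherwise. A linear change of $\zeta$ reduces $I+P$ to $I$ and produces a factor $\det(I+P)^2$. All remaining dependence on the parameters then lies in a nondegenerate Gaussian density, which proves smoothness. Invariance is clear from the definition.

Writing out the ratios of Gaussian densities gives
$$\mathcal W(0,0,0,v)=\big\langle e^{-(1/v-1)t}\big\rangle,$$
$$\mathcal W(\gamma\Pi,pE,0,1)=\frac{(1+p)^{m+3}}{1+\gamma}\Big\langle\exp\Big[-\Big(\frac{(1+p)^2}{1+\gamma}-1\Big)\alpha-2p(\sigma-\alpha)\Big]\Big\rangle.$$
For the second formula, note that the change of $\zeta_1$ divides $S_{11}$ by $1+p$ and each $S_{1j}$, $j>1$, by $\sqrt{1+p}$. To second order, the exponent is $\gamma\alpha-2p\sigma-(p-\gamma)^2\alpha$. So the coefficients of $\gamma^2$, $p\gamma$ and $p^2$ are the first three brackets of Lemma 1.

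The shift $W=wE$ contributes the density ratio
$$\exp\big(2\operatorname{Re}(\bar H_{11}wx)/\sqrt a-|w|^2t/a\big),\qquad t=|x|^2.$$
After averaging over the phase of $x$, the coefficient of $|w|^2$ is the fourth bracket of Lemma 1. The centre of $U(m)$ rotates $W$ and fixes $\Gamma$ and $P$, so there are no other quadratic terms. $\square$

### 4.2 Two homogeneous backgrounds

Take $\Phi=\Phi_0+\phi$, with the Gaussian section defined by the norm $\int|f|^2e^{-\Phi}\det(\Phi_{i\bar j})$. We use two settings.

- **(P)** The bundle is $\mathcal O(N)\to\mathbb{CP}^m$ with $N\ge2$, and $\Phi_0=N\log(1+|z|^2)$. The function $\phi$ is smooth and $C^2$-small. Put $a=2-2/N$ and $\nu=(m+1)/N$.
- **(F)** The base is $\mathbb C^m$, with $\Phi_0=|z|^2$ and $\phi=\epsilon\cos(2\sqrt\lambda\operatorname{Re}z_1+\vartheta)$. Here $\epsilon$ is small and $\lambda$ lies in a compact subset of $(0,\infty)$. Put $a=2$ and $\nu=0$. Integrals of periodic functions mean averages over a period.

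At $\phi=0$ the function $u$ is constant, $\Gamma=0$, and $g_0=((\Phi_0)_{i\bar j})$ has Ricci tensor $\nu g_0$. Let $\Delta=g_0^{i\bar j}\partial_i\bar\partial_j$, $\gamma=\operatorname{tr}\Gamma$ and $p=\operatorname{tr}P$. A dot denotes the part linear in $\phi$.

**Proposition 4.** In both settings,
$$\int\mathcal W\,dV_g=\langle1\rangle\int dV_{g_0}+J\int\Big[\frac{4\dot\gamma^2}{(m+1)_3}-\frac{4\dot p\dot\gamma}{(m+1)_2}+\frac{2\dot p^2}{m+1}-|\partial\dot u|^2\Big]dV_{g_0}+\mathrm{Err}.\tag{9}$$
In (P), $\mathrm{Err}=O(\|\phi\|_{C^2}\|\phi\|_{H^2}^2)$, with constants depending on $m$ and $N$. In (F), $\mathrm{Err}=O(|\epsilon|^3)$ uniformly in $\lambda$.

*Proof.* We first justify Taylor expansion. In (P), the Gram matrix of a fixed basis differs from its linearization by $O(\|\phi\|_{H^2}^2)$. So in every $C^j$ norm, $\dot\Psi=O(\|\phi\|_{H^2})$ and $\Psi$ differs from its linearization by $O(\|\phi\|_{H^2}^2)$. Terms of third order are then bounded pointwise by a multiple of $(|j^2\phi|+\|\phi\|_{H^2})^3$, where $j^2\phi$ is the 2-jet. This integrates to the stated error.

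In (F), the reproducing kernel is obtained from the Fock kernel by inverting the Toeplitz operator with symbol $e^{-\phi}(1-\lambda\phi)$. The Neumann series shows that the kernel is analytic in $\epsilon$, with bounds uniform in $\lambda$ and $\vartheta$ on compact sets. By the Heisenberg translation symmetry of Fock space, $u$ and $g$ are periodic functions of $\operatorname{Re}z_1$.

We next identify the Taylor terms. Let $\Gamma'$ be the partial trace of $\Gamma$. By the invariant theory of $U(m)$, the linear terms of $\mathcal W$ in $(\Gamma,P,W)$ are multiples of $\gamma$ and $p$. The quadratic terms are combinations of $|W|^2$ and the members of three groups:
$$\gamma^2,\ |\Gamma'|^2,\ |\Gamma|^2;\qquad p\gamma,\ \operatorname{tr}(P\Gamma');\qquad p^2,\ |P|^2.$$
We claim that, with respect to $dV_g$, the total volume is constant, $\gamma$ and $p$ have integral zero, and the members of each group have equal integrals.

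In (F), we already have $\Gamma=\gamma\Pi$ and $P=pE$. The densities of $\gamma\,dV_g$, $p\,dV_g$ and $dV_g-dV_{g_0}$ are Laplacians of periodic functions. This proves the claim in that setting.

In (P), the Kähler class of $g$ is fixed, and $P$ and $a\Gamma'=\nu g-\mathrm{Ric}(g)$ represent exact $(1,1)$-forms. For exact forms $A,B$, Stokes' theorem gives
$$\int\operatorname{tr}A\,dV_g=0,\qquad\int\big(\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}(AB)\big)dV_g=0.$$
This handles everything except $|\Gamma|^2$. Now $a^2(|\Gamma|^2-|\Gamma'|^2)$ is $|\mathcal R|^2-|\mathrm{Ric}|^2$ plus an affine function of the scalar curvature. By Chern–Weil theory its integral depends only on the Kähler class. It vanishes at $g_0$, so the claim follows.

By the claim, the integrated quadratic term is the integral of (8) with $|w|^2$ replaced by $|W|^2$. The variable $v$ contributes $-\langle t\rangle\int|\partial\dot u|^2$. Since $\dot p=-\Delta\dot u$, Bochner's formula gives
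$$\int(|\dot W|^2-\dot p^2)=-\nu\int|\partial\dot u|^2.$$
Finally $\langle t\rangle+\nu K=J$, because $\theta=1/(N-1)$ in (P) and $\theta=\nu=0$ in (F). $\square$

The Morse index enters the quadratic term of (9) only through $J$, which is positive by Lemma 2. So the sign of the second variation is the same for all indices.

### 4.3 Diagonalization

Suppose $\Delta\phi=-\lambda\phi$. In (P) the eigenvalues are $\lambda=\ell(\ell+m)/N$ for $\ell\ge0$. The weight in the norm changes by the factor $1-(1+\lambda)\phi$ to first order. Hence $\dot\Psi$ is the Berezin transform of $(1+\lambda)\phi$, that is, its average against the normalized squared modulus of the reproducing kernel.

In (F) this transform is $e^\Delta$, with eigenvalue $e^{-\lambda}$. In (P) its eigenvalue is the mean of the zonal function ${}_2F_1(-\ell,\ell+m;m;y)$ under the $\mathrm{Beta}(m,N+1)$ law. By the Chu–Vandermonde identity, this mean is $(N+1-\ell)_\ell/(N+m+1)_\ell$. It vanishes for $\ell>N$. For $\ell\le N$, the same identity shows that its reciprocal is
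$$B=\sum_{j=0}^{\ell}\frac{\mu_0\cdots\mu_{j-1}}{j!},\qquad\mu_i=\frac{(\ell-i)(\ell+m+i)}{N-i}=\frac{N\lambda-i(i+m)}{N-i}.$$
The formula for $B$ also holds in (F), with $\ell=\infty$ and all $\mu_i=\lambda$.

Thus $\dot\Psi=\psi\phi$, where $\psi=(1+\lambda)/B$, or $\psi=0$ if $\ell>N$ in (P). The linearized scalar curvature of $g$ is $-\Delta^2\dot\Psi-\nu\Delta\dot\Psi$. Therefore
$$\dot u=-(1-\psi)\phi,\qquad\dot p=-\lambda(1-\psi)\phi,\qquad2\dot\gamma=\tfrac2a\lambda(\lambda-\nu)\psi\phi=\lambda\mu_1\psi\phi.$$

The quadratic term of (9) is therefore diagonal in the eigenspaces. It vanishes for $\ell=0,1$. In all other cases $\psi<1$. Putting $X=\lambda\mu_1\psi/(1-\psi)$, the quadratic term equals
$$\frac{J(1-\psi)^2}{(m+1)_3}\,Q\int\phi^2,\qquad Q=X^2+2(m+3)\lambda X+(m+2)(m+3)\lambda(2\lambda-m-1).\tag{10}$$
If $\ell>N$ in (P), then $X=0$. Otherwise
$$X=\frac{2(1+\lambda)}{1+\frac{\mu_2}3+\frac{\mu_2\mu_3}{3\cdot4}+\cdots},\tag{11}$$
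where the denominator has $\ell-1$ terms.

We record three consequences.

**(i)** If $\lambda\ge(m+1)/2$, then $Q>0$. This covers $\ell>N$ in (P), where $\lambda>m+1$.

**(ii)** We have $0\le X\le2(1+\lambda)$, and hence
$$Q\le\overline Q_m(\lambda):=4+(m^2+7m+14)\,\lambda\,(2\lambda-m+1).$$
Equality holds for $\ell=2$. In (F) the inequality is strict.

**(iii)** If $\ell\le N$ and $\lambda<3$, then $\mu_i\le\lambda$ for $2\le i<\ell$. Comparing (11) with a geometric series gives $X\ge2(1+\lambda)(1-\lambda/3)$.

## 5. Proof of Theorem C

If $Q<0$ for some $\ell\ge2$, then (9) and (10) give a direction that lowers every $\mathcal N_{N,q,h}$.

Suppose instead that $Q>0$ for all $\ell\ge2$. The coefficient in (10) grows like $\lambda^2$. So the quadratic term is at least $c\|\phi\|_{H^2}^2$ when $\phi$ is orthogonal to the eigenspaces $\ell=0,1$. It dominates the error when $\|\phi\|_{C^2}$ is small.

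Those two eigenspaces form the tangent space to the $GL(m+1,\mathbb C)$-orbit of the Fubini–Study metric. Apply the implicit function theorem to the projection of the potential onto them. It shows that every $C^2$-nearby metric is equivalent to one with a $C^2$-small potential orthogonal to both. This proves strict local minimality modulo equivalence.

It remains to find the signs of $Q$. We use the fact that, for $\ell\ge2$, consecutive eigenvalues have ratio at most 2.

**The case $m=1$.** By (i), we may assume $\lambda<1$. Then (iii) gives $X\ge2$, so $Q\ge4-8\lambda+24\lambda^2>0$.

**The case $m\ge3$.** Put $N_m=\lfloor4(m+2)/(m-1)\rfloor$. Thus $N_3=10$, $N_4=8$, $N_5=7$, and $N_m\le6$ for $m\ge6$.

Let $N\le N_m$. For $\ell=2$ we have $\lambda\ge(m-1)/2$, so $Q=\overline Q_m(\lambda)\ge4$. For $\ell\ge3$, (i) applies except when $(m,N,\ell)=(3,10,3)$. In that case $\lambda=9/5$, $X=21/5$ and $Q=86.76>0$.

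Let $N>N_m$, and put $\lambda_*=2(m+2)/(N_m+1)>\frac12$. We claim that $\overline Q_m(\lambda_*)<0$. For $m=3$ its value is $4-80/11$. For $m\ge4$ we have $\lambda_*\ge4/3$ and $m-1-2\lambda_*\ge1/(N_m+1)\ge1/9$, so its value is at most $4-58\cdot4/27<0$.

Also $\overline Q_m(1/4)<0$. By convexity, $\overline Q_m<0$ on $[1/4,\lambda_*]$. The eigenvalue with $\ell=2$ is at most $\lambda_*$, so some eigenvalue with $\ell\ge2$ lies in this interval. By (ii), it has $Q<0$.

**The case $m=2$.** Here $Q=X^2+10\lambda X+40\lambda^2-60\lambda$. For $\ell=2$ we get $Q=4(1-32/N)^2$, which is positive unless $N=32$.

For $2/3\le\lambda\le3/2$, (iii) gives $X\ge5/2$, so $Q\ge40(\lambda-\frac14)(\lambda-\frac58)>0$. Together with (i), this shows $Q>0$ whenever $\lambda\ge2/3$. That covers $\ell\ge4$ for $N\le36$, and $\ell=3$ for $N\le22$.

For $\ell=3$ and $N\ge23$, (11) gives
$$N^2Q=Z^2+150Z+9000-900N,\qquad Z=\frac{6(N+15)(N-2)}{3N+1}.$$
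On $23\le N\le37$ we have $0<Z<98$ and $dZ/dN=2+616/(3N+1)^2<2.2$. So $N^2Q$ is decreasing there. At $N=36$ we have $Z>95.4$, so $N^2Q>11$. At $N=37$ we have $Z=97.5$, so $N^2Q=-168.75$. This settles all $N\le37$.

For $N\ge38$, some $\ell\ge3$ has $\lambda\in[1/5,2/5]$. For this $\ell$ we have $\mu_2\ge7\lambda/15$. Hence
$$X\le\frac{2(1+\lambda)}{1+7\lambda/45}\le2.04+1.5\lambda.$$
The last inequality reduces to the positivity of a quadratic with negative discriminant. It follows that $Q\le4.1616-33.48\lambda+57.25\lambda^2$. This convex function equals $-0.2444$ at $1/5$ and $-0.0704$ at $2/5$, so $Q<0$. $\square$

## 6. Proof of Theorem D

**The model.** In setting (F), let $F_q(\epsilon,\lambda,\vartheta)$ be the Lebesgue density of index-$q$ critical points at the origin. It is continuous, by the Neumann series and Lemma 3, and $F_q(0,\lambda,\vartheta)=b_{0q}$.

For $m\ge2$ we have $\overline Q_m(1/4)\le0$. By the strict inequality in (ii), $Q<0$ on a compact interval $\mathcal I\subset(0,\frac12)$ with $1/4$ in its interior. So (9) and (10) give $c_m,\epsilon_m>0$ such that, for every $q$,
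$$\frac1{2\pi}\int_0^{2\pi}F_q(\epsilon,\lambda,\vartheta)\,d\vartheta\le b_{0q}(1-2c_m\epsilon^2)\qquad(\lambda\in\mathcal I,\ |\epsilon|\le\epsilon_m).\tag{12}$$

**The metrics.** Measure lengths on $M$ with $(-\partial_i\bar\partial_j\log h)$. Choose smooth real functions $\xi$ and $0\le\eta\le1$ on $M$ such that
$$|\partial\xi|^2\in\mathcal I\ \text{ on }\operatorname{supp}\eta,\qquad\int\eta^2\,d\mathrm{Vol}_h\ge\tfrac12\mathrm{Vol}(M).$$
To do so, cover most of the volume by finitely many disjoint small closed coordinate balls. Take $\xi$ linear on each ball and $\eta$ supported in their interiors. Set
$$h_N=h\,\exp\Big(-\frac\epsilon N\,\eta\cos(\sqrt N\xi)\Big).$$
Then
$$\omega_{h_N}=\omega_h-\epsilon\eta\cos(\sqrt N\xi)\,\tfrac i2\partial\xi\wedge\bar\partial\xi+O(N^{-1/2}),$$
which gives the required curvature bounds. The $L^2$ product defined by $h_N$ on $H^0(M,L^N)$ is the one defined by $h$ with an extra weight $\kappa_N$. This weight is bounded above and below by positive constants independent of $N$.

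**Convergence to the model.** We claim that the density of index-$q$ critical points for $h_N$, relative to $d\mathrm{Vol}_h$, is
$$N^m\Big[F_q\big(\epsilon\eta(z),\,|\partial\xi(z)|^2,\,\sqrt N\xi(z)\big)+o(1)\Big]\tag{13}$$
uniformly in $z$. Where $\eta=0$, we read $F_q$ as $b_{0q}$.

By compactness, it suffices to check this along subsequences with $z_N\to z$ and $\sqrt N\xi(z_N)\to\vartheta$ modulo $2\pi$. Take normal coordinates and frames for $h$ at $z_N$. Dilate the coordinates by $\sqrt N$, and multiply the volume form by $N^m$. After a unitary rotation, $h_N^N$ converges in $C^\infty_{\rm loc}$ to the metric of (F) with parameters $(\epsilon\eta(z),|\partial\xi(z)|^2,\vartheta)$. Likewise $\kappa_N\to\kappa=e^{-\phi}(1-\lambda\phi)$.

Let $e_{N,\zeta}$ and $k_{N,\zeta}$ be the sections representing evaluation at $\zeta$ for the unweighted and weighted products. The scaling limit of the Bergman kernel [BSZ, Theorem 3.1] says that $e_{N,\zeta}$ converges locally uniformly to the Fock reproducing vector $e_\zeta$. The norms converge too, since $\|e_{N,\zeta}\|^2=e_{N,\zeta}(\zeta)$. So the $L^2$ mass of $e_{N,\zeta}$ outside a large ball is small, uniformly for large $N$.

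The sections $k_{N,\zeta}$ are bounded in $L^2$, because $\kappa_N$ is bounded below. So along subsequences they converge locally uniformly to some $k_\infty$ in Fock space. By the tail bound just noted, the identity
$$(\kappa_Ne_{N,\zeta'},\,k_{N,\zeta})_{L^2}=e_{N,\zeta'}(\zeta)$$
passes to the limit and gives $(\kappa e_{\zeta'},k_\infty)_{L^2}=e_{\zeta'}(\zeta)$. The vectors $e_{\zeta'}$ span a dense subspace, so $k_\infty$ is the reproducing vector of the model at $\zeta$.

The weighted kernels thus converge to the model kernel. They are locally bounded and sesqui-holomorphic, so they converge with all derivatives. The model has nondegenerate 2-jets, because its Hilbert space contains all polynomials. Lemma 3 now gives (13).

**Averaging.** We have $d\xi\ne0$ on $\operatorname{supp}\eta$. Approximate $F_q$ uniformly by trigonometric polynomials in $\vartheta$, and apply the Riemann–Lebesgue lemma. In the limit of the integral of (13), this replaces $F_q$ by its average over $\vartheta$. By (12),
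$$\lim_{N\to\infty}N^{-m}\mathcal N_{N,q,h_N}\le b_{0q}\int_M(1-2c_m\epsilon^2\eta^2)\,d\mathrm{Vol}_h\le(1-c_m\epsilon^2)\,b_{0q}\mathrm{Vol}(M).$$
Comparison with (1) completes the proof. $\square$
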